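\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\heading}[1]{\medskip\par\noindent\textbf{#1}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\inter}{int}

\title{A short proof of the untangling theorem\\ for two systems of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matou\v{s}ek, Sedgwick, Tancer, and Wagner studied two systems, of $m$ and $n$ noncrossing curves, on a compact surface. They showed that a homeomorphism fixing the boundary can move one system so that it crosses the other $O((m+n)^4)$ times, whatever the genus and the number of holes, and $O(mn)$ times if the surface is planar.

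We give a short proof of both results that needs only the classification of surfaces. Its main step collects all the holes in a square in which one system is vertical and the other is horizontal. An induction of Negami then handles the rest of the surface. The proof also improves the general bound to $O(mn(m+n))$, for orientable and nonorientable surfaces alike.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected surface. Its boundary $\partial M$ consists of $h\ge0$ circles, the \emph{holes}. A \emph{curve} in $M$ is a simple closed curve in the interior, or a simple arc that has its endpoints, and no other points, on $\partial M$. A \emph{system} is a finite family of curves, any two of which have at most endpoints in common. For systems $A$ and $B$, let $\crs(A,B)$ be the number of interior points of $M$ that lie on both.

A \emph{$\partial$-automorphism} is a homeomorphism $M\to M$ that is the identity on $\partial M$. The \emph{entanglement number} $\ent_M(A,B)$ is the minimum of $\crs(A,\varphi(B))$ over all $\partial$-automorphisms $\varphi$. Following Matou\v{s}ek, Sedgwick, Tancer, and Wagner~\cite{MSTW}, we write $f_{g,h}(m,n)$ for its largest value when $A$ has at most $m$ curves, $B$ has at most $n$ curves, and $M$ is orientable of genus $g$ with $h$ holes. For the nonorientable surface with $g\ge 1$ cross-caps and $h$ holes we write $\hat f_{g,h}(m,n)$. Throughout, $m,n\ge1$ and $L=\max(m,n)$.

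The main results of~\cite{MSTW} say that $f_{0,h}(m,n)=O(mn)$, and that $f_{g,h}(m,n)$ and $\hat f_{g,h}(m,n)$ are $O((m+n)^4)$, with absolute constants.

\heading{The results.}
We prove these statements in the following form.

\begin{theorem}\label{t:planar}
For every $h$ we have $f_{0,h}(m,n)\le 96mn$.
\end{theorem}

The order of magnitude is right, since $m$ vertical and $n$ horizontal chords of a square cannot avoid their $mn$ crossings.

\begin{theorem}\label{t:main}
Both $f_{g,h}(m,n)$ and $\hat f_{g,h}(m,n)$ are at most $C\,(1+\min(g,L))\,mn$ for an absolute constant $C$. In particular, both are $O((m+n)^3)$, independently of $g$ and $h$.
\end{theorem}

This also improves the bound $O(g^4mn)$ recorded in~\cite{MSTW} for $g\ge1$ to $O(gmn)$. The two theorems follow from three propositions.

\begin{proposition}[Orientable surfaces]\label{p:or}
$f_{g,h}(m,n)\le(144g+96)\,mn$.
\end{proposition}

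\begin{proposition}[Genus reduction]\label{p:genus}
If $g>L$, then $f_{g,h}(m,n)\le f_{g-1,h+2}(m,n)$.
\end{proposition}

\begin{proposition}[Orientability reduction]\label{p:nonor}
Write $g=2g'+k$ with $k\in\{1,2\}$. Then $\hat f_{g,h}(m,n)\le f_{g',h+k}(3m,3n)$.
\end{proposition}

Theorem~\ref{t:planar} is the case $g=0$ of Proposition~\ref{p:or}. For the orientable part of Theorem~\ref{t:main}, apply Proposition~\ref{p:genus} until the genus is at most $L$, and then Proposition~\ref{p:or}. The nonorientable part then follows from Proposition~\ref{p:nonor}.

\heading{Earlier work and the sources of the proof.}
In~\cite{MSTW}, the planar case is proved by turning the systems into Hamiltonian planar graphs and adapting the simultaneous drawings of Erten and Kobourov~\cite{EK}. The genus is removed with the short canonical systems of loops of Lazarus, Pocchiola, Vegter, and Verroust~\cite{LPVV}. We need neither result. Geelen, Huynh, and Richter~\cite{GHR} gave a different argument, but it assumes that one system does not separate the surface, and its bound is exponential in the size of that system.

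The closest work in method is that of Negami~\cite{Negami}. He showed that two graphs with $m$ and $n$ edges on a closed surface of genus $g\ge1$ can be superimposed with $O(gmn)$ crossings. Fuladi, Hubard, and de Mesmay~\cite{FHM} corrected the nonorientable case, and~\cite{HKMT} contains another proof of the orientable case. In that problem there are no holes that must stay in place.

Our proof has the following ingredients.
\begin{enumerate}
\item Sliding the boundary along itself costs $O(mn)$ crossings. Hence arcs on a surface with one hole can be untangled by $2g$ cuts, none of which meets the arcs (Sections~\ref{s:cut} and~\ref{s:arcs}). This is Negami's induction, which we prove in the form we need.
\item A path or closed curve can be reconnected so that it crosses each curve of a system at most twice (Lemma~\ref{l:three}). The case distinction behind this comes from Lickorish~\cite{Lickorish}.
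\item For each system we take such a path through all the holes and thicken it to a square. Superimposing the two squares at right angles disposes of all holes and closed curves at once (Section~\ref{s:holes}). This is the step that links Negami's induction to the present problem. Placing objects on a grid according to two linear orders is an idea taken from~\cite{EK,MSTW}.
\item Discarding unused handles, and cutting along an orienting curve compatible with the holes, are both ideas of~\cite{MSTW}. Sections~\ref{s:genus} and~\ref{s:nonor} give shorter proofs; the orienting curve comes from Lemma~\ref{l:three} again.
\end{enumerate}

\heading{Further work.}
The authors of~\cite{MSTW} expect $O(mn)$ crossings to suffice on every surface. We do not settle this. It is the analogue of a conjecture of Negami~\cite{Negami}; see~\cite{BFMT} for recent work related to that conjecture.

\section{Cutting and Sliding}\label{s:cut}

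\subsection{Conventions}

The entanglement number does not change if $A$ and $B$ are moved by two different $\partial$-automorphisms. Since curves on surfaces are tame, we may take both systems to be piecewise linear.

We may also assume that \emph{the curves within each system are pairwise disjoint}, and we do so from now on. Indeed, replace each endpoint $p$ by the interval of directions pointing from $p$ into $M$. The new surface is homeomorphic to $M$ and has the same interior, and the ends within each system are now distinct. Each of its $\partial$-automorphisms gives one of $M$ when the intervals are collapsed. An endpoint of $A$ is still allowed to be an endpoint of $B$.

\subsection{Changing Coordinates}

Let $M_a$ denote $M$ cut open along a curve $a$. The Euler characteristic satisfies $\chi(M_a)=\chi(M)$ if $a$ is closed, and $\chi(M_a)=\chi(M)+1$ if $a$ is an arc. The curve is \emph{nonseparating} if $M_a$ is connected. A $\partial$-automorphism of $M_a$ induces one of $M$. So if a nonseparating curve $a$ meets $A$ and $B$ only in transversal crossings and avoids their common points, then
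\begin{equation}\label{e:cut}
\ent_M(A,B)\le \ent_{M_a}(A,B),
\end{equation}
where on the right the curves are cut at their crossings with $a$.

An orientation of a surface induces a direction on each hole. We use the classification of surfaces in the following standard form (cf.~\cite[Section~1.3]{FM}).

\begin{fact}\label{f:class}
Let $M$ and $M'$ be compact connected oriented surfaces with $\chi(M)=\chi(M')$. Every direction-preserving homeomorphism $\partial M\to\partial M'$ extends to an orientation-preserving homeomorphism $M\to M'$.
\end{fact}

(The classification gives some orientation-preserving homeomorphism. The holes can then be permuted by moving them around, and the map on each hole can be adjusted in a collar.)

Call a homeomorphism $M\to M$ a \emph{weak $\partial$-automorphism} if it maps each hole to itself and preserves its direction.

\begin{lemma}\label{l:change}
Let $a$ and $b$ be nonseparating curves in an orientable surface $M$.
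\begin{enumerate}
\item[\rm(i)] If both are closed, then some $\partial$-automorphism maps $b$ to $a$.
\item[\rm(ii)] If both are arcs from a hole $\gamma$ to a hole $\gamma'$, possibly with $\gamma=\gamma'$, then some weak $\partial$-automorphism maps $b$ to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient $M$ and direct $a$ and $b$, in case (ii) from $\gamma$ to $\gamma'$. Choose a homeomorphism $\partial M\cup b\to\partial M\cup a$ that maps $b$ to $a$ and each hole to itself, preserving all directions. In case (i), let it be the identity on $\partial M$. Sending the left and right copies of $b$ to the left and right copies of $a$, we obtain a direction-preserving homeomorphism $\partial M_b\to\partial M_a$. Extend it by Fact~\ref{f:class} and reglue.
\end{proof}

\subsection{Sliding the Boundary}

\begin{lemma}\label{l:slide}
If $\psi$ is a weak $\partial$-automorphism, then $\ent_M(A,B)\le\ent_M(A,\psi(B))+8mn$.
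\end{lemma}

\begin{proof}
After composing $\psi$ with a $\partial$-automorphism, we may assume that $\crs(A,\psi(B))=\ent_M(A,\psi(B))$. Attach a collar $\partial M\times[0,1]$ to $M$ along $\partial M\times\{0\}$, and prolong every arc at each endpoint $x$ by the segment $\{x\}\times[0,1]$. Call the results $M^+$, $A^+$, $B^+$. There are homeomorphisms $(M^+,A^+)\to(M,A)$ and $(M^+,B^+)\to(M,B)$ that both send $(x,1)$ to $x$. Hence $\ent_{M^+}(A^+,B^+)=\ent_M(A,B)$.

Identify a hole with $\mathbb R/\mathbb Z$. On it, $\psi$ lifts to an increasing map $x\mapsto x+d(x)$ of $\mathbb R$, where $d$ has period $1$. Any two values of $d$ differ by less than $1$, so after adding an integer we have $0<d<2$. Extend $\psi$ over the collar of this hole by
\[
(x,t)\mapsto\bigl(x+(1-t)\,d(x),\;t\bigr).
\]
Doing this for every hole gives a $\partial$-automorphism of $M^+$. The image of a segment added to $B$ winds monotonically less than twice around its collar, so it meets each segment added to $A$ at most twice. The collars thus contain at most $2\cdot2m\cdot2n$ crossings in total.
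\end{proof}

\section{Arcs on Surfaces with One or Two Holes}\label{s:arcs}

\begin{lemma}[cf.\ Negami~\cite{Negami}]\label{l:arcs}
Let $M$ be orientable with one or two holes, and let $A$ and $B$ consist of at most $m$ and $n$ arcs. Then $\ent_M(A,B)\le 8mn\,(2-\chi(M))$.
\end{lemma}

\begin{proof}
We use downward induction on $\chi(M)\le1$. If $\chi(M)=1$, then $M$ is a disk. An orientation-preserving homeomorphism squeezes $B$ into a small neighborhood of a boundary point not on $A$, and Lemma~\ref{l:slide} gives the bound.

Suppose that $M$ is not a disk. We claim that there is a nonseparating arc $a$, disjoint from $A$, which joins the two holes if there are two. Add further disjoint arcs to $A$ so that the arcs cut $M$ into disks. This is possible because, after cutting along $A$, every boundary circle contains an interval of $\partial M$. As long as some arc has different disks on its two sides, delete it, which merges the two disks. The remaining arcs cut $M$ into a single disk. So there is at least one of them, each is nonseparating, and their union with $\partial M$ is connected. In particular, if there are two holes, one of these arcs joins them. A close parallel copy of a suitable remaining arc proves the claim.

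Choose $b$ in the same way for $B$. By Lemma~\ref{l:change}(ii), a weak $\partial$-automorphism $\psi$ maps $b$ to $a$. Then $A$ and $\psi(B)$ both avoid $a$, and Lemma~\ref{l:slide} and~\eqref{e:cut} give
\[
\ent_M(A,B)\le\ent_{M_a}(A,\psi(B))+8mn .
\]
The cut turns two holes into one, or one hole into two, and it raises $\chi$ by $1$. The induction hypothesis for $M_a$ completes the proof.
\end{proof}

\section{Reducing the Number of Holes to One}\label{s:holes}

In this section we prove Proposition~\ref{p:or}. We first describe a local move.

\begin{lemma}\label{l:three}
Let $\lambda$ be a simple closed curve or a simple path that is transversal to a simple curve $\alpha$ and crosses it at least three times. Then $\lambda$ can be redrawn inside an arbitrarily thin rectangle around a subarc of $\alpha$ so that it loses exactly two crossings with $\alpha$ and remains a simple closed curve or a simple path, respectively.
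\end{lemma}

\begin{proof}
If $\lambda$ is a path, regard its ends as joined by an imaginary arc outside the surface. Take a thin rectangle around a subarc of $\alpha$ containing exactly three crossings, with $\alpha$ horizontal. Then $\lambda$ meets the rectangle in three vertical strands $p_1q_1$, $p_2q_2$, $p_3q_3$, in this order, with the $p_i$ on top.

Suppose that $\lambda$ traverses two neighboring strands in the same direction, say $p_1q_1$ and $p_2q_2$. Replace them by $p_1p_2$ and $q_1q_2$. The result is still a single curve, with the part from $q_1$ to $p_2$ now traversed backwards.

Otherwise the directions alternate. Up to reversing $\lambda$ and the numbering, $\lambda$ reads
\[
p_1q_1\cdots q_2p_2\cdots p_3q_3\cdots p_1,
\]
where the dots denote the parts outside the rectangle. Replace the three strands by disjoint strands $p_1p_2$, $p_3q_1$, $q_2q_3$, of which only $p_3q_1$ crosses $\alpha$. The result is the single curve
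\[
p_1p_2\cdots p_3q_1\cdots q_2q_3\cdots p_1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:or}]
Orient $M$ and fill each hole with a disk, its \emph{cap}. This gives a closed oriented surface $S$ of genus $g$.

\emph{A path through the holes.} Choose a simple path $\lambda_A$ in $S$ that passes through every cap in exactly one chord, crosses every curve of $A$, is transversal to $A$, and avoids the endpoints of $A$. It can be built by visiting the caps and curves one after another, since the path drawn so far, together with the caps, never disconnects $S$. By repeated use of Lemma~\ref{l:three}, with rectangles that miss the caps and the other curves of $A$, we may assume that $\lambda_A$ crosses every curve of $A$ once or twice.

Let $R_A$ be a thin regular neighborhood of the union of $\lambda_A$ and the caps. It is a disk, which we view as a strip along $\lambda_A$. The system $A$ meets $R_A$ in at most $4m$ short pieces. Each crossing with $\lambda_A$ gives a piece running across the strip, and each endpoint gives a piece running from a cap to one side of the strip. Outside $R_A$, the system consists of at most $3m$ arcs and has no closed curves. Define $\lambda_B$ and $R_B$ in the same way for $B$.

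\emph{Two drawings in one square.} Map $R_A$ onto the square $Q=[0,h+1]^2$, preserving orientation, with the strip running from left to right. We can do this so that all pieces of $A$ become vertical segments, and the $i$th cap along $\lambda_A$ becomes an axis-parallel square of side $1/2$ whose center has first coordinate $i$. The second coordinates can be chosen freely in $\{1,\dots,h\}$, because pushing a cap up or down along vertical lines keeps the pieces vertical.

Map $R_B$ onto $Q$ in the same manner, but rotated by $90^\circ$. The pieces of $B$ are then horizontal, the center of the $j$th cap along $\lambda_B$ has second coordinate $j$, and its first coordinate is free.

If a cap is the $i$th along $\lambda_A$ and the $j$th along $\lambda_B$, we center it at $(i,j)$ in both drawings. The composition $R_B\to Q\to R_A$ then preserves orientation and maps every cap to itself. By Fact~\ref{f:class}, applied to the complements of the two disks, it extends to a homeomorphism of $S$. This restricts to a weak $\partial$-automorphism $\psi$ of $M$.

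\emph{Counting.} A vertical and a horizontal segment meet at most once, so $A$ and $\psi(B)$ have at most $4m\cdot4n$ common points in $R_A$. The surface $S\setminus\inter R_A$ has one hole and Euler characteristic $1-2g$. By Lemma~\ref{l:arcs}, some $\partial$-automorphism of it leaves at most $8\cdot3m\cdot3n\,(2g+1)$ crossings there. Extend this map by the identity on $R_A$. Lemma~\ref{l:slide} now yields
\[
\ent_M(A,B)\le 16mn+72(2g+1)\,mn+8mn=(144g+96)\,mn. \qedhere
\]
\end{proof}

\section{Reducing the Genus to $\max(m,n)$}\label{s:genus}

\begin{proof}[Proof of Proposition~\ref{p:genus}]
If an orientable surface has $c$ components and $r$ holes, the genera of its components add up to $c-(\chi+r)/2$. Cutting along a curve does not lower $c$ and raises $\chi+r$ by at most $2$, so it lowers this sum by at most $1$.

Since $g>m$, some component of $M$ cut along $A$ has positive genus. It contains a closed curve $a$ that does not separate it, and hence does not separate $M$. Likewise, some nonseparating closed curve $b$ avoids $B$. By Lemma~\ref{l:change}(i), a $\partial$-automorphism $\psi$ maps $b$ to $a$. Now $A$ and $\psi(B)$ both avoid $a$, and $M_a$ has genus $g-1$ and $h+2$ holes. The claim follows from~\eqref{e:cut}.
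\end{proof}

\section{Reducing Nonorientable Surfaces to Orientable Ones}\label{s:nonor}

Let $N$ be a nonorientable surface with a direction chosen on each hole. Call a closed curve $\lambda$ \emph{orienting} if $N\setminus\lambda$ has an orientation that induces the chosen directions and flips across $\lambda$. The latter means that the two local sides of $\lambda$ always induce the same direction on $\lambda$.

\begin{proof}[Proof of Proposition~\ref{p:nonor}]
Let $N$ have $g=2g'+k$ cross-caps and $h$ holes. By the classification of surfaces, $N$ arises from an oriented surface of genus $g'$ with $h+k$ holes. For $k=1$ we identify antipodal points of one hole, and for $k=2$ we identify two holes so that their directions agree. Give the other $h$ holes their induced directions. The seam is then an orienting curve.

The move of Lemma~\ref{l:three} keeps a curve orienting. Indeed, the six ends of the strands divide the boundary of the rectangle into six intervals. Along these, the orientation outside the rectangle alternately agrees and disagrees with a fixed orientation of the rectangle. There are two ways to orient the regions between the new strands so that the orientation flips across each strand. Both alternate along the boundary, so one of them matches the outside.

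We therefore get an orienting curve $a$ that crosses each curve of $A$ at most twice, and an orienting curve $b$ that crosses each curve of $B$ at most twice. The oriented surface $N_a$ is connected, since otherwise reversing the orientation of one of its two components would orient $N$. Its new boundary is a double cover of $a$, with one or two circles. As $\chi(N_a)=\chi(N)=2-2g'-k-h$, parity shows that there are exactly $k$ circles, and $N_a$ has genus $g'$. The same holds for $N_b$.

Give $a$ and $b$ the directions induced by their sides. Choose a direction-preserving homeomorphism $b\to a$ that sends no point of $B$ to a point of $A$. It lifts to the double covers, since they are both connected or both trivial. Together with the identity on $\partial N$, the lift is a direction-preserving homeomorphism $\partial N_b\to\partial N_a$. Extending it by Fact~\ref{f:class} and regluing, we obtain a $\partial$-automorphism $\psi$ of $N$ with $\psi(b)=a$.

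No common point of $A$ and $\psi(B)$ lies on $a$, and cutting along $a$ turns them into systems of at most $3m$ and $3n$ curves. By~\eqref{e:cut},
\[
\ent_N(A,B)=\ent_N(A,\psi(B))\le f_{g',h+k}(3m,3n). \qedhere
\]
\end{proof}

\end{document}
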